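# Analytic Dependence on the Permittivity in Photonic Doping: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the 2D Helmholtz equation for a scatterer that consists of an epsilon-near-zero shell, of permittivity $\delta$, surrounding a dielectric dopant. Kohn and Venkatraman showed that the solution is complex analytic in $\delta$ near $0$ when the dopant is not resonant. We give a short proof of their theorem. The flux in the shell solves a single equation $\delta p+(1-\delta)Tp=g$, where $T$ is a free-space volume integral operator. One Green's identity shows that $T$ is invertible on its range and that $g$ lies in this range. The Taylor expansion is then a geometric series. The argument does not need the nonresonance hypothesis.

## 1. Introduction

For transverse magnetic waves, the time-harmonic Maxwell system becomes the scalar equation
$$-\nabla\cdot(\varepsilon^{-1}\nabla u)-k^2u=f\quad\text{in }\mathbb R^2 .$$
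In an epsilon-near-zero (ENZ) material the permittivity $\varepsilon$ takes a small complex value $\delta$, and the magnetic field $u$ is almost constant. A dielectric rod placed inside the material changes this constant, and hence the response of the whole body. This effect is called photonic doping [9]. Since $\delta$ never vanishes exactly, one wants to know how $u$ depends on it.

Kohn and Venkatraman [7] proved that the dependence is analytic near $\delta=0$, provided $k^2$ is not a Dirichlet eigenvalue of the rod. They construct the Taylor coefficients inductively. Each order requires a Neumann problem in the shell, Dirichlet problems in the rod and in the exterior, and a constant chosen to make the next Neumann problem solvable. Convergence comes from estimates on Dirichlet-to-Neumann maps in $H^{\pm1/2}$.

The proof given here solves no boundary value problem. It needs no auxiliary solutions, solvability constants, Dirichlet-to-Neumann maps or fractional Sobolev spaces. It consists of two short lemmas about one operator on a subspace of $L^2$, followed by a geometric series. It also establishes existence and uniqueness for small complex $\delta$, and it applies when the dopant is resonant.

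### Earlier work

1. The only previous proof of the theorem that we know is the one in [7]. The sequel [8] treats a related eigenvalue problem by the implicit function theorem, again working separately in each region.

2. Rewriting a scattering problem as a volume integral (Lippmann–Schwinger) equation is classical. For a contrast in the principal part, see Kirsch and Lechleiter [6] and Costabel [4]. Our Lemma 3.1 is close to Costabel's Fredholm criterion, which he obtains from the double layer potential. We claim no novelty for its statement, and we prove it directly.

3. The idea of treating the contrast as the spectral parameter of a fixed operator is due to Bergman [1]; see also Bergman and Stroud [2] and Golden and Papanicolaou [5]. Bruno [3] used extension estimates to obtain analyticity at extreme contrast for conductivity problems, and our inequality (3.2) is in the same spirit. Lipton and Viator [10] use a spectral representation in the contrast to expand Bloch waves.

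What we add is the observation that these ideas settle the photonic doping problem once one checks that an exterior source cannot excite the kernel of the operator (Lemma 3.2).

### Plan of the paper

Section 2 states the problem and the results. Section 3 introduces the operator, and Section 4 proves the theorem and a corollary. Section 5, which the proof does not use, discusses resonant dopants.

## 2. The Problem and the Main Results

### 2.1. The setting

Let $D\Subset\Omega\subset\mathbb R^2$ be bounded Lipschitz domains. The dopant is $D$, and the ENZ region is $Z:=\Omega\setminus\overline D$. The exterior $E$ is the unbounded component of $\mathbb R^2\setminus\overline\Omega$. Fix a compact set $K\subset E$ and a wavenumber $k\ne0$ with $0\le\arg k<\pi$.

For $\delta\in\mathbb C\setminus\{0\}$, let $\varepsilon_\delta=\delta$ in $Z$ and $\varepsilon_\delta=1$ elsewhere. Given $f\in L^2(K)$, extended by zero, we seek a weak solution $u_\delta\in H^1_{loc}(\mathbb R^2)$ of
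$$-\nabla\cdot(\varepsilon_\delta^{-1}\nabla u_\delta)-k^2u_\delta=f\quad\text{in }\mathbb R^2,\qquad u_\delta\text{ outgoing}.\tag{2.1}$$
Here *outgoing* means that $\sqrt r\,(\partial_r-ik)u_\delta\to0$ uniformly as $r=|x|\to\infty$.

### 2.2. Notation and three standard facts

Functions are complex-valued. For vector fields on $Z$ we write $(p,q)=\int_Zp\cdot\overline q$ and $\|p\|^2=(p,p)$. We extend such fields by zero outside $Z$. Our working space is
$$X:=\{\nabla\phi:\ \phi\in H^1(Z)\}\subset L^2(Z)^2 .$$
Fix an open disc $B\supset\overline\Omega$ centered at the origin. Besides elementary functional analysis, we use the following facts.

**(F1) The free-space solution** ([11, Chapters 6 and 9]; see also [4, Section 1]). Let $\Phi_k(x)=\frac i4H_0^{(1)}(k|x|)$. If $h\in H^{-1}(\mathbb R^2)$ has compact support, then $Gh:=\Phi_k*h$ is the unique outgoing solution of $(-\Delta-k^2)w=h$. For bounded open $U$ we have $\|Gh\|_{H^1(U)}\le C\|h\|_{H^{-1}}$, where $C$ depends only on $k$, $U$ and a compact set containing the support of $h$.

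**(F2) Rellich's uniqueness lemma** ([11, Chapter 9]). Suppose $w$ is outgoing and solves $\Delta w+k^2w=0$ in a neighborhood of $\mathbb R^2\setminus B$. If $\operatorname{Im}\big(k\int_{\partial B}w\,\partial_r\overline w\big)\ge0$, then $w=0$ outside $B$.

**(F3) Extension.** The space $X$ is closed. Each $p\in X$ equals $\nabla\phi|_Z$ for some $\phi\in H^1_0(B)$ with $\|\phi\|_{H^1(B)}\le C\|p\|$.

To obtain (F3), choose the potential of $p$ with mean zero on each of the finitely many components of $Z$. Poincaré's inequality bounds its $H^1(Z)$ norm by $C\|p\|$, so $X$ is closed. Then apply the Sobolev extension theorem for Lipschitz sets [11, Appendix A] and a cutoff.

### 2.3. The results

**Theorem 2.1.** *There is a constant $\Lambda\ge1$, depending only on $k$, $\Omega$ and $D$, such that (2.1) has exactly one solution whenever $0<|\delta|<1/\Lambda$. There are functions $v_j\in H^1_{loc}(\mathbb R^2)$, independent of $\delta$, such that for every bounded open $U\subset\mathbb R^2$,*
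$$u_\delta=\sum_{j=0}^\infty\delta^jv_j\quad\text{in }H^1(U),\qquad\|v_j\|_{H^1(U)}\le C_U\Lambda^j\|f\|_{L^2}.\tag{2.2}$$
*The constant $C_U$ is independent of $j$, $\delta$ and $f\in L^2(K)$. In particular, with $u_0:=v_0$, the map $\delta\mapsto u_\delta\in H^1_{loc}(\mathbb R^2)$ is complex analytic on the disc $|\delta|<1/\Lambda$.*

**Remark 2.2.** This is [7, Theorem 2.2] with the nonresonance hypothesis removed. We have made two conventions explicit.

- The set $U$ is bounded, as in the proof in [7]. This is necessary for real $k$, because an outgoing wave with nonzero far field is not in $L^2$. If $\operatorname{Im}k>0$, then $G$ is the Fourier multiplier $(|\xi|^2-k^2)^{-1}$, which is bounded from $H^{-1}(\mathbb R^2)$ to $H^1(\mathbb R^2)$. Our proof then covers $U=\mathbb R^2$ as well.
- The source lies in $E$. In [7] the set $\mathbb R^2\setminus\overline\Omega$ is tacitly connected, since its Dirichlet problem is taken to be uniquely solvable for every $k$. So this is no restriction. Sources inside a hole of $\Omega$ are treated in Section 5.

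**Corollary 2.3.** *For $|\delta|\le1/(2\Lambda)$,*
$$\|u_\delta-v_0-\delta v_1\|_{H^1(U)}\le2C_U\Lambda^2|\delta|^2\|f\|_{L^2}.$$
*Moreover $\nabla v_0=0$ in $Z$, and for every compactly supported $\phi\in H^1(\mathbb R^2)$,*
$$\int_Z\nabla v_1\cdot\nabla\phi+\int_{\mathbb R^2\setminus Z}\nabla v_0\cdot\nabla\phi-k^2\int_{\mathbb R^2}v_0\phi=\int_{\mathbb R^2}f\phi.\tag{2.3}$$

When $Z$ is connected, $v_0$ equals a constant $c$ there. By (2.3), $-\Delta v_1=k^2c$ in $Z$, and the normal derivative of $v_1$ on $\partial Z$ equals that of $v_0$ from the other side. This is the Poisson problem by which [7] describes the limiting electric field.

### 2.4. The idea of the proof

We take as the unknown the flux $p=\delta^{-1}\nabla u_\delta|_Z$, which should remain bounded as $\delta\to0$. Since
$$\varepsilon_\delta^{-1}\nabla u_\delta=\nabla u_\delta+(1-\delta)p\quad\text{in }\mathbb R^2,\tag{2.4}$$
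the scatterer acts as an extra source $(1-\delta)\nabla\cdot p$ in free space. The transmission and radiation conditions are then automatic, and no negative power of $\delta$ remains.

## 3. An Operator on Gradient Fields

For $p\in X$ and $f\in L^2(K)$, define
$$Wp:=-G(\nabla\cdot p),\qquad Tp:=\nabla Wp|_Z,\qquad g:=\nabla Gf|_Z .$$
By (F1), the maps $W:X\to H^1(U)$ and $T:X\to X$ are bounded, and $\|g\|\le C\|f\|_{L^2}$. The operator $T$ depends only on $k$ and $Z$.

We have $-\nabla\cdot(\nabla Wp-p)=k^2Wp$. Near $\partial B$ the field $p$ vanishes and $Wp$ is smooth. Green's identity therefore gives
$$(p,\nabla\phi)=\int_B\big(\nabla Wp\cdot\nabla\overline\phi-k^2\,Wp\,\overline\phi\big)-\int_{\partial B}(\partial_rWp)\,\overline\phi\qquad\text{for all }\phi\in H^1(B).\tag{3.1}$$
Both lemmas follow by choosing $\phi$ in this identity.

**Lemma 3.1.** *The operator $T$ is Fredholm of index zero.*

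*Proof.* Taking for $\phi$ the extension from (F3), we get $\|p\|^2\le C\|Wp\|_{H^1(B)}\|p\|$. Hence
$$\|p\|\le C\|Wp\|_{H^1(B)}.\tag{3.2}$$
Taking $\phi=Wq$ with $q\in X$, we get
$$(p,Tq)=(Wp,Wq)_{H^1(B)}-(1+k^2)\int_BWp\,\overline{Wq}-\int_{\partial B}(\partial_rWp)\,\overline{Wq}.$$
The first form on the right is coercive on $X$, by (3.2). The second is compact, because $H^1(B)$ embeds compactly in $L^2(B)$. The third is compact, because $p\mapsto Wp|_{\partial B}$ and $p\mapsto\partial_rWp|_{\partial B}$ are integral operators with bounded kernels. Thus $T$ is the sum of an invertible operator and a compact one. ∎

**Lemma 3.2.** *The range $Y:=TX$ is closed and contains $g$, and $T:Y\to Y$ has a bounded inverse.*

*Proof.* We claim that
$$(g+Tp,\,q)=0\qquad\text{for all }f\in L^2(K),\ p\in X,\ q\in\ker T.\tag{3.3}$$
Let $0\ne q\in\ker T$ and set $w:=Wq$, so that $\nabla w=0$ in $Z$. Apply (3.1) to $q$ with $\phi=w$. Conjugating, multiplying by $k$ and taking imaginary parts, we find
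$$\operatorname{Im}\Big(k\int_{\partial B}w\,\partial_r\overline w\Big)=(\operatorname{Im}k)\int_B\big(|\nabla w|^2+|k|^2|w|^2\big)\ge0 .$$
By (F2), $w=0$ outside $B$. Since $w$ is real analytic in the connected set $E$, it vanishes throughout $E$. In particular $w$ has compact support in $B$, and the left side above is zero. By (3.2), $w\not\equiv0$, so $k$ must be real.

Now let $u:=Gf+Wp$. Apply (3.1) to $q$ with $\phi=u$ and conjugate. Then test the equation $(-\Delta-k^2)u=f-\nabla\cdot p$ with $\overline w$. These two steps give
$$(g+Tp,\,q)=\int_B\big(\nabla u\cdot\nabla\overline w-k^2u\overline w\big)=\int f\overline w+(p,\nabla w).$$
Both terms on the right vanish, since $w=0$ on $K$ and $\nabla w=0$ in $Z$. This proves (3.3).

Taking $f=0$ in (3.3) shows that $Y\subset(\ker T)^\perp$. By Lemma 3.1 these closed subspaces have the same finite codimension, so $Y=(\ker T)^\perp$. Hence $T$ maps $Y$ bijectively onto $Y$, and the inverse is bounded. Taking $p=0$ in (3.3) shows that $g\in Y$. ∎

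## 4. Proofs of the Theorem and its Corollary

*Proof of Theorem 2.1.*

**1.** We show that for $\delta\ne0$, the solutions of (2.1) are exactly the functions
$$u=Gf-(1-\delta)Wp,\tag{4.1}$$
where $p\in X$ solves
$$\delta p+(1-\delta)Tp=g.\tag{4.2}$$
Suppose $u$ solves (2.1), and set $p:=\delta^{-1}\nabla u|_Z$. By (2.4), $(-\Delta-k^2)u=f+(1-\delta)\nabla\cdot p$, so (F1) gives (4.1). Taking the gradient in $Z$ gives (4.2).

Conversely, suppose $p$ solves (4.2), and define $u$ by (4.1). Then $\nabla u|_Z=g-(1-\delta)Tp=\delta p$. So (2.4) holds, and the free-space equation satisfied by $u$ is (2.1).

**2.** We solve (4.2). Using Lemma 3.2, set
$$S:=(T|_Y)^{-1},\qquad\Lambda:=1+\|S\|.$$
These depend only on $k$ and $Z$. Since $g\in Y$ and $\delta\neq0$, every solution of (4.2) lies in $Y$. Applying $S$, we see that (4.2) is equivalent to
$$p-\delta(I-S)p=Sg,\qquad p\in Y.$$
For $0<|\delta|<1/\Lambda$ this equation has the unique solution
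$$p=\sum_{j=0}^\infty\delta^jp_j,\qquad p_j:=(I-S)^jSg,\qquad\|p_j\|\le\Lambda^{j+1}\|g\|.$$
Thus (2.1) has exactly one solution. By (4.1) it equals $\sum_j\delta^jv_j$, where
$$v_0=Gf-Wp_0,\qquad v_j=W(p_{j-1}-p_j)\quad(j\ge1).$$
Finally, (F1) gives, for every $j\ge0$,
$$\|v_j\|_{H^1(U)}\le\|Gf\|_{H^1(U)}+2\|W\|_{X\to H^1(U)}\,\Lambda^{j+1}\|g\|\le C_U\Lambda^j\|f\|_{L^2}.\qquad∎$$

*Proof of Corollary 2.3.* The estimate follows by summing (2.2) over $j\ge2$. Since $\nabla u_\delta|_Z=\sum_j\delta^{j+1}p_j$, we have $\nabla v_0=0$ in $Z$, and $\delta^{-1}\nabla u_\delta\to\nabla v_1$ in $L^2(Z)$ as $\delta\to0$. Passing to the limit in the weak form of (2.1) gives (2.3). ∎

## 5. What Does Resonance Change?

Theorem 2.1 holds at every resonance of the dopant. We record three further consequences of the argument. Throughout this section $Z$ is connected, and $c$ is the value of $v_0$ in $Z$.

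**(1) The limiting field.** Suppose $V\in H^1_0(D)$ solves $-\Delta V=k^2V$. Since $v_0-c\in H^1_0(D)$, we have
$$\int_D\nabla v_0\cdot\nabla V=k^2\int_D(v_0-c)V.$$
Comparing this with (2.3) for $\phi=V$ gives $c\int_DV=0$. So if some eigenfunction has nonzero mean, the magnetic field in the ENZ region is $O(|\delta|)$. Its vanishing in the limit was predicted in [9]. It is derived in [7, Section 5] by an iterated limit through nonresonant wavenumbers; here it is obtained at the resonant wavenumber itself.

**(2) When $T$ is invertible.** Let $q\in\ker T$ and $w=Wq$. Then $w$ is constant in $Z$ and zero in $E$, so it is zero in $Z$. On $D$, and on each hole of $\Omega$ if there are any, $w$ is therefore either zero or a Dirichlet eigenfunction with eigenvalue $k^2$. Taking $\phi=1$ in (3.1) also gives $\int w=0$. Hence $w=0$, and so $q=0$ by (3.2), in each of the following cases:

- (a) $k^2$ is not a Dirichlet eigenvalue of $D$ or of any hole of $\Omega$.
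- (b) $\Omega$ has no holes, and $k^2$ is a simple Dirichlet eigenvalue of $D$ whose eigenfunction has nonzero mean. The lowest eigenvalue is an example.

In these cases $Y=X$ by Lemma 3.1. The condition $g\in Y$ is then automatic, and Theorem 2.1 holds for every compact $K\subset\mathbb R^2$. In particular, case (a) covers sources in holes of $\Omega$ whenever the auxiliary problems of [7] are uniquely solvable.

**(3) Uniformity near a resonance.** The paper [7] ends by asking for a description valid in a neighborhood of $\delta=0$ that does not shrink as $k$ approaches a resonant value $k_*>0$. We obtain one when $k_*$ satisfies (b).

The series for the Hankel function gives
$$\Phi_k(x)=-\tfrac1{2\pi}\log|x|+a(k,|x|^2)\,|x|^2\log|x|+b(k,|x|^2),$$
where $a(k,t)$ and $b(k,t)$ are analytic for $k$ near $k_*$ and $t\in\mathbb C$. On bounded sets, the Hessian of $\Phi_k-\Phi_{k_*}$ is therefore a function bounded by $C|k-k_*|\,(1+|\log|x||)$. Writing $T_k$ for the operator at wavenumber $k$, Young's inequality gives
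$$\|T_k-T_{k_*}\|\le C|k-k_*|.$$
Since $T_{k_*}$ is invertible, so is $T_k$ for all admissible $k$ near $k_*$, with $\|T_k^{-1}\|\le2\|T_{k_*}^{-1}\|$. For all these $k$, the expansion (2.2) converges on the fixed disc $|\delta|<(1+2\|T_{k_*}^{-1}\|)^{-1}$. We make no claim of uniformity at resonances that have an eigenfunction of mean zero.
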